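\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\JJJ}{\mathcal{J}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\gap}{\vspace{5pt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{An algebraic characterization of expanding\\ branched coverings in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a postcritically finite branched self-covering of a closed manifold whose iterates have bounded local degree. We show that the product of $f$ with the doubling map of the two-torus deforms to an expanding map if and only if $f^{-1}$ is contracting on the orbifold fundamental group and nilpotent on the higher homotopy groups. In every dimension $n\geq 3$ the torus factor cannot be omitted, and there is an expanding postcritically finite map of $S^n$ no iterate of which comes from a subdivision rule.
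\end{abstract}

\tableofcontents

\section{Introduction}

On the two-sphere, expansion can be read off from the fundamental group.

\begin{thm}[Ha\"issinsky--Pilgrim \cite{HP}]\label{thm:HP}
A postcritically finite branched covering of $S^2$ with no periodic branch point is homotopic, relative to its postcritical set, to an expanding map exactly when the virtual endomorphism of its orbifold fundamental group is contracting.
\end{thm}

This is a branched counterpart of Shub's work on expanding coverings \cite{Sh}. Bartholdi and Dudko \cite{BD} later admitted periodic branch points, and showed that, apart from quotients of torus maps, contraction amounts to the absence of Levy cycles. Both proofs depend on the topology of the plane. In higher dimensions, Li, Pankka and Zheng \cite{LPZ} have developed a theory of postcritically finite maps in which expansion is a hypothesis. Here we determine what becomes of Theorem \ref{thm:HP} in every dimension.

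A {\em branched covering} is a continuous, open, finite-to-one map. Let $M$ be a closed connected PL manifold of dimension $n\geq 2$. In this paper, a {\em Thurston map} is a PL branched covering $f:M\to M$ of degree at least two such that
\begin{itemize}
\item the critical values lie in a subpolyhedron $P$ with $\dim P\leq n-2$ and $f(P)\subset P$;
\item the local degrees of all iterates of $f$ have a common bound.
\end{itemize}
On $S^2$ the second condition says that no branch point is periodic. We call $f$ {\em combinatorially equivalent} to a branched covering $g$ of a manifold if $h_0f=gh_1$ for homeomorphisms $h_0,h_1$ joined by a homotopy with $h_t^{-1}(h_0P)=P$ for all $t$.
\gap

\noindent{\bf Expansion.} A continuous self-map $g$ of a locally connected metrizable continuum is {\em expanding} if there is a finite cover by connected open sets $U$ such that the diameters of the components of $g^{-k}(U)$ tend to zero uniformly as $k\to\infty$. This is the definition used in \cite{HP} and \cite{LPZ}.
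\gap

\noindent{\bf Algebraic invariants.} A Thurston map has an orbifold fundamental group $G$ and an orbifold universal cover $p:X\to M=X/G$. The multivalued map $f^{-1}$ lifts to a map $F:X\to X$, which is equivariant for a virtual endomorphism $\phi$ of $G$; see \S\S2--3. When $n\geq3$, the simply connected polyhedron $X$ need be neither a manifold nor contractible.

\begin{defn}\label{defn:alg}
The map $f$ is {\em algebraically expanding} if $\phi$ is contracting and if, for each $i\geq2$ and $\alpha\in\pi_i(X)$, some power of $F_*$ annihilates the orbit $G\alpha$.
\end{defn}

For an aspherical orbifold, this is just the contraction of $\phi$.
\gap

\noindent{\bf Deformations.} A compact subset of a polyhedron is {\em cell-like} if it is null-homotopic in each of its neighborhoods. A continuous surjection $\pi$ from $M$ to a metrizable space is a {\em collapse} if each fiber of $\pi p$ is the union of the $G$-translates of a cell-like set, any two translates being equal or disjoint. On $S^2$, the fibers of a collapse are nonseparating continua with at most one postcritical point.

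We say that $f$ {\em deforms} to $g:M\to M$ if there is a homotopy $h_t:M\to M$ such that $h_0=\id$, $h_t$ is a homeomorphism for $t<1$, $h_1$ is a collapse, and $h_1f=gh_1$. The conjugates $h_tfh_t^{-1}$ then converge uniformly to $g$. The homotopy in Theorem \ref{thm:HP} is produced in this way.
\gap

Let $A:T^2\to T^2$ denote the map $x\mapsto 2x$. Our first theorem is the following.

\begin{thm}[Characterization of expansion]\label{thm:main}
For a Thurston map $f:M\to M$ in any dimension $n\geq2$, the following are equivalent.
\begin{enumerate}
\item The map $f$ is algebraically expanding.
\item A collapse $\pi:M\to\JJJ$ semiconjugates $f$ to an expanding map $g:\JJJ\to\JJJ$.
\item The Thurston map $f\times A$ deforms to an expanding branched covering of $M\times T^2$.
\end{enumerate}
When they hold, the fibers of $\pi$ are uniquely determined, $\JJJ$ is an ANR homology $n$-manifold of finite dimension, and $g$ is a branched covering. The map $f$ itself deforms to an expanding map if and only if $\JJJ$ is a manifold.
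\end{thm}

For $M=S^2$ the space $X$ is a plane and $\JJJ$ is a sphere by Moore's theorem, and we recover Theorem \ref{thm:HP}. In general the expanding map need not be PL, and the deformation may collapse parts of $P$. If the fibers of $\pi$ through $P$ are points, the deformations in Theorem \ref{thm:main} yield combinatorial equivalences (Proposition \ref{prop:equiv}).

Some stabilization is needed in every dimension above two.

\begin{thm}[Failure without stabilization]\label{thm:whitehead}
For each $n\geq3$ there is an algebraically expanding Thurston map $f$ of $S^n$ for which $\JJJ$ is not a manifold. It neither deforms to, nor is combinatorially equivalent to, an expanding map. The product $f\times A$ is combinatorially equivalent to an expanding map.
\end{thm}

On $S^2$, expansion has two more descriptions. An expanding Thurston map has an iterate given by a finite subdivision rule, by a theorem of Bonk and Meyer \cite[Theorem 15.1]{BM}; see also \cite{CFP}. It also has a model expanding a Riemannian metric off the postcritical set \cite{BD}. Both descriptions are special to dimension two. A {\em cellular Markov partition} for a map is a finite regular cell decomposition $\DDD_0$ with a refinement $\DDD_1$ such that the map sends each cell of $\DDD_1$ homeomorphically onto a cell of $\DDD_0$. The cells need not be tame.

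\begin{thm}[Expansion without subdivision rules]\label{thm:bing}
For each $n\geq3$ there is an expanding map $g$ of $S^n$, combinatorially equivalent to a Thurston map, with the following properties.
\begin{enumerate}
\item No iterate of $g$ has a cellular Markov partition.
\item Off the postcritical set there is no smooth structure and Riemannian metric for which $g$ is $C^1$ and lengthens all nonzero tangent vectors.
\end{enumerate}
\end{thm}

We now describe the proofs.
\gap

\noindent{\bf Necessity.} If $f$ has an expanding factor as in (2), a high power of $F$ sends any given ball of $X$ close to one cell-like set. This gives both parts of Definition \ref{defn:alg}.
\gap

\noindent{\bf Sufficiency.} Contraction of $\phi$ produces a semiconjugacy $\pi:M\to\JJJ$. The main point is that its fibers are cell-like. In \cite{HP} this is proved by examining how a fiber could separate the sphere. We work in $X$ instead. There, the fibers over a forward orbit are eventually mapped homeomorphically to one another by $F$. Nilpotence gives null-homotopies of them, and contraction pushes these into arbitrarily small neighborhoods. All other fibers are quotients of these by finite groups, and Smith theory applies. Theorems of Edwards and Daverman then give the deformation.
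\gap

\noindent{\bf Examples.} We show that any finite family of disjoint, null-homotopic, orientation-preserving PL self-embeddings of $T^{n-2}\times D^2$ occurs, up to isotopy, among the inverse branches of an algebraically expanding Thurston map of $S^n$. Whitehead doubles give Theorem \ref{thm:whitehead}, and Bing doubles give Theorem \ref{thm:bing}.
\gap

\noindent{\bf Outline.} \S2 defines the orbifold and recalls facts on cell-like maps. \S3 constructs $\phi$ and the model $g:\JJJ\to\JJJ$. Theorem \ref{thm:main} is proved in \S\S4--5. The examples are built in \S6 and analyzed in \S\S7--8.
\gap

\noindent{\bf Remark.} The model in \S3 is a version of Nekrashevych's limit dynamical system \cite{Ne1,Ne2}, which we construct directly. Self-similar Whitehead and Bing decompositions were used in quasiconformal geometry by Freedman and Skora \cite{FS} and by Semmes \cite{Se}. Heinonen and Rickman \cite{HR} mapped such decomposition spaces to spheres by branched coverings. Conner and Thuswaldner \cite{CT} applied cell-like maps to self-affine tiles. We do not decide whether one circle factor would suffice in Theorem \ref{thm:main}.

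\section{Thurston maps}

\subsection{Orbifolds}

Triangulate $M$ with $P$ as a subcomplex, and let $O_x$ be the open star of a point $x$. A loop in $M-P$ is {\em small} if it lies in some $O_x-P$; it can then be pushed radially into any neighborhood of $x$. It is {\em invisible} if all its lifts under all iterates of $f$ are closed. Let $\NNN$ be the normal subgroup generated by the small invisible loops, and put
\[ G=\pi_1(M-P)/\NNN. \]
On $S^2$ this is the usual orbifold fundamental group.

The group $\pi_1(O_x-P)$ is finitely generated. Its orbits on the fibers of the maps $f^k$ have bounded size, because local degrees are bounded. Since it has only finitely many subgroups of each index, the invisible loops have finite index in it. So its image in $G$ is finite.

Let $p:X\to M$ be the completion, in the sense of Fox \cite{Fo}, of the covering of $M-P$ belonging to $\NNN$. It is a locally finite polyhedron divided into lifts of the simplices of $M$. The group $G$ acts properly, with quotient $M$. The components of the preimage of an open star are open stars, and are contractible. The space $X$ is simply connected, since loops can be pushed off $p^{-1}(P)$ and the generators of $\NNN$ die in stars. Lift a piecewise Euclidean metric on $M$ to a proper geodesic metric $d$ on $X$.

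\begin{lemma}\label{lemma:cover}
Let $\pi:M\to\JJJ$ be a collapse. There are $R>0$ and a finite cover of $\JJJ$ by connected open sets $V$ such that each component of $(\pi p)^{-1}(V)$ has diameter at most $R$ and is null-homotopic in $X$.
\end{lemma}

\begin{proof}
Let $E$ be a cell-like set whose translates form $(\pi p)^{-1}(\xi)$. By properness it has a bounded open neighborhood $W$ which is null-homotopic in $X$, and whose translates are equal or disjoint. The space $\JJJ$ is locally connected, being a quotient of $M$. Choose a connected open $V\ni\xi$ with $\pi^{-1}(V)\subset p(W)$, and pass to a finite subcover.
\end{proof}

\subsection{Cell-like maps}

Being cell-like is an intrinsic property of a finite-dimensional compactum. A {\em cell-like map} is a proper surjection with cell-like fibers. We use four theorems about them.

\begin{description}
\item[(CE1)] A finite-dimensional cell-like image of a manifold, possibly with boundary, is an ANR, and the map is a homotopy equivalence over every open set. The image of a closed $n$-manifold is a homology $n$-manifold \cite{La,Da}.
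\item[(CE2)] A cell-like map between $n$-manifolds without boundary can be approximated by homeomorphisms, to within any positive continuous function. See \cite[\S25]{Da} for $n=2$, \cite{Ar} with the Poincar\'e conjecture for $n=3$, \cite{Qu} for $n=4$, and \cite{Si} for $n\geq5$.
\item[(CE3)] If $\JJJ$ is a finite-dimensional cell-like image of a closed $n$-manifold, then $\JJJ\times\R^2$ is an $(n+2)$-manifold. For $n\geq3$ this is Daverman's consequence of Edwards' theorem \cite[\S26]{Da}. For $n=2$, $\JJJ$ is itself a surface by Moore's theorem.
\item[(CE4)] (Bing's criterion \cite[\S5]{Da}.) A continuous surjection $\pi:M\to\JJJ$ of compact metric spaces is a uniform limit of homeomorphisms if for each $\epsilon>0$ there is a homeomorphism $h$ of $M$ such that $\pi h$ is $\epsilon$-close to $\pi$ and $\diam h(E)<\epsilon$ for all fibers $E$.
\end{description}

\section{Algebraic constructions}

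\subsection{The virtual endomorphism}

The map $fp:X\to M$ is the completion of a connected covering of $M-P$. A small invisible loop, once pushed close to its center, has lifts under $f$ which are small invisible loops. So the elements of $\NNN$ lift to closed loops in this covering, and $p$ factors through it. We obtain $F:X\to X$ with
\[ fpF=p. \]
By covering theory and the uniqueness of completions, $F$ is the quotient map by a subgroup $K<G$, and $pF$ is the quotient map by a subgroup $H<G$ of index $\deg f$. Moreover $K$ is normal in $H$, and $H/K$ is the deck group $G$ of $p$. The resulting surjection $\phi:H\to G$ is the {\em virtual endomorphism}. It satisfies $Fh=\phi(h)F$.

Let $H_k$ and $K_k$ be the domain and kernel of the iterate $\phi^k$. Then $H_k$ has finite index in $G$, and $F^k$ and $pF^k$ are the quotient maps by $K_k$ and $H_k$. A different choice of $F$ changes each $F^k$ by elements of $G$ on both sides, which does not affect Definition \ref{defn:alg}.

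Following \cite{Ne1}, $\phi$ is {\em contracting} if, for a word norm on $G$,
\[ \limsup_{k\to\infty}\Big(\limsup_{h\in H_k,\ \|h\|\to\infty}\frac{\|\phi^k(h)\|}{\|h\|}\Big)^{1/k}<1. \]

\begin{lemma}\label{lemma:contraction}
The virtual endomorphism is contracting if and only if there are $m$ and $C$ with $d(F^mx,F^my)\leq\frac12d(x,y)+C$ for all $x,y\in X$.
\end{lemma}

\begin{proof}
An orbit map $G\to X$ is a quasi-isometry. The map $F^k$ is continuous and equivariant for the cocompact group $H_k$, so it is coarsely Lipschitz. Its asymptotic Lipschitz constant is comparable to the inner $\limsup$ above, with factors independent of $k$. These constants are submultiplicative in $k$, and the lemma follows.
\end{proof}

Let $d_k$ denote the quotient metric of $d$ under $F^k:X\to X$, and also the quotient metric under $pF^k:X\to M$. On $M$ it is the length metric pulled back by $f^k$. If $W\subset M$ is open, the components of $f^{-k}(W)$ are the images under $pF^k$ of the components of $p^{-1}(W)$. Thus, in the setting of Lemma \ref{lemma:cover},
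\begin{equation}\label{eq:size}
\mbox{each component of $f^{-k}(\pi^{-1}V)$ has $d_k$-diameter at most $R$.}
\end{equation}

\subsection{The model map}

Suppose $\phi$ is contracting. Iterating Lemma \ref{lemma:contraction} gives $\lambda<1$ and $C$ with $d(F^jx,F^jy)\leq C\lambda^jd(x,y)+C$. Hence, on both $X$ and $M$,
\begin{equation}\label{eq:levels}
d_k(x,y)\leq C\lambda^j\,d_{k+j}(x,y)+C\qquad(j,k\geq0).
\end{equation}
Call $x,y\in X$ equivalent if $d_k(x,y)$ is bounded. By \eqref{eq:levels}, boundedness along a subsequence suffices, and it implies $d_k(x,y)\leq C$ for all $k$. So the relation is closed and $G$-invariant, and its {\em classes} are compact of diameter at most $C$. Their images under $p$ are the classes of a closed equivalence relation on $M$. Let $\pi:M\to\JJJ$ be the quotient map. The space $\JJJ$ is compact and metrizable.

\begin{prop}\label{prop:model}
\begin{enumerate}
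\item The map $F$ sends each class onto a class. Hence $f$ sends each fiber of $\pi$ onto a fiber, and descends to a branched covering $g:\JJJ\to\JJJ$.
\item For fixed $R$, the $\pi$-images of sets of $d_k$-diameter at most $R$ have diameters tending uniformly to zero as $k\to\infty$.
\item The space $\JJJ$ has finite dimension.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $d_{k+1}(Fx,Fy)\leq d_k(x,y)$, classes map into classes. Suppose $Fx$ is equivalent to $y'$. For each $k$ there is $y_k\in F^{-1}(y')$ with $d_k(x,y_k)\leq C$. By \eqref{eq:levels} the $y_k$ lie in a bounded part of one orbit, so one value occurs infinitely often. That value is equivalent to $x$.

Every class is therefore $F(E)$ for some class $E$, and $f(pF(E))=p(E)$. The induced map $g$ is at most $(\deg f)$-to-one. It is open because $\pi^{-1}(gV)=f(\pi^{-1}V)$.

(2) Let $x_k,y_k\in X$ satisfy $d_k(x_k,y_k)\leq R$, with the $x_k$ in a compact set. By \eqref{eq:levels} the $y_k$ are bounded, and any limit pair $x,y$ has $d_j(x,y)\leq C$ for all $j$. So $\pi p(x)=\pi p(y)$.

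(3) The sets $\pi pF^k(\sigma)$, for $\sigma$ a simplex of $X$, form a finite closed cover of $\JJJ$. Its mesh tends to zero by (2). A fiber of $\pi pF^k$ is the $H_k$-orbit of one class. So the multiplicity of the cover is at most the number of simplices that can meet a set of diameter $C$.
\end{proof}

\section{Proof of necessity}

\begin{prop}\label{prop:necessity}
Suppose a collapse $\pi':M\to\JJJ'$ semiconjugates $f$ to an expanding map $g'$. Then $f$ is algebraically expanding, and $\pi'$ has the same fibers as $\pi$.
\end{prop}

\begin{proof}
Take $R$ and the sets $V$ from Lemma \ref{lemma:cover} for $\pi'$. Let $Y\subset X$ be a closed ball of radius $L$. It is covered by connected sets, bounded in number in terms of $L$, each of which is sent by $\pi'p$ into a member of the cover in the definition of expansion. Since $(g')^k\pi'pF^k=\pi'p$, we get
\begin{equation}\label{eq:small}
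\diam\pi'pF^k(Y)\longrightarrow0,
\end{equation}
uniformly in the center of $Y$. For large $k$, the connected set $F^k(Y)$ thus lies in a component of some $(\pi'p)^{-1}(V)$. It has diameter at most $R$ and is null-homotopic in $X$.

Taking $L=2R$ and subdividing geodesics gives $d(F^kx,F^ky)\leq\frac12d(x,y)+R$. So $\phi$ is contracting. Taking $Y$ to contain a given singular sphere gives the other half of Definition \ref{defn:alg}.

A fiber of $\pi$ has $d_k$-diameter at most $C$ for all $k$, so $\pi'$ is constant on it by \eqref{eq:small}. A fiber of $\pi'$ is connected, so it has $d_k$-diameter at most $R$ for all $k$ by \eqref{eq:size}. Hence $\pi$ is constant on it by Proposition \ref{prop:model}(2).
\end{proof}

\section{Proof of sufficiency}

\begin{lemma}\label{lemma:quotient}
If a finite subgroup $\Gamma<G$ preserves a cell-like set $E\subset X$, then $E/\Gamma$ is cell-like.
\end{lemma}

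\begin{proof}
The compactum $E$ is finite-dimensional and acyclic in integral \v Cech cohomology. By theorems of Smith and Floyd \cite[Chapter III, \S7]{Br}, every element of $\Gamma$ of prime power order fixes a point of $E$, and $E/\Gamma$ is again acyclic. By the Hurewicz and Whitehead theorems of shape theory \cite{La}, it is enough to show that loops close enough to $E/\Gamma$ contract in a given neighborhood of it.

Let $W'\subset W$ be invariant connected open neighborhoods of $E$, with $W'$ null-homotopic in $W$. A loop in $W'/\Gamma$ lifts to a path in $W'$ from some $x$ to $\gamma x$. If $\gamma$ fixes $y\in E$, follow a path $\alpha$ in $W'$ from $x$ to $y$, and then $\gamma\alpha$ backwards. This joins $x$ to $\gamma x$ and projects to a null-homotopic loop. Elements of prime power order generate $\Gamma$, so by concatenation such a path exists for every $\gamma$. It is homotopic in $W$, with endpoints fixed, to the lift of our loop. Hence the loop contracts in $W/\Gamma$.
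\end{proof}

\begin{prop}\label{prop:celllike}
If $f$ is algebraically expanding, then all classes in $X$ and all fibers of $\pi$ are cell-like.
\end{prop}

\begin{proof}
{\bf Uniform null-homotopies.} Choose a finite subcomplex $Y\subset X$ containing a translate of every class. For each $l$, the maps $F^l\gamma|_Y$, $\gamma\in G$, are finite in number up to postcomposition with $G$. Suppose all of them are null-homotopic on the $(i-1)$-skeleton. This holds for $i=2$, since $X$ is simply connected. After homotopies, the $i$-cells determine finitely many $G$-orbits in $\pi_i(X)$, and a further power of $F$ annihilates them. By induction there is $l$ for which all $F^l\gamma|_Y$ are null-homotopic. By the same finiteness, the null-homotopies can be chosen with images of diameter at most some $R$.
\gap

\noindent{\bf Eventual injectivity.} Given a class $E_0$, choose classes $E_k$ with $F(E_{k+1})=E_k$. Let $G_k$ be the stabilizer of $E_k$. The orders $|G_k|$ are bounded, because $\diam E_k\leq C$ and the action is proper and cocompact. We have $F^{-1}(E_k)=KE_{k+1}$, and distinct classes are disjoint. It follows that
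\[ E_k\cong E_{k+1}/(G_{k+1}\cap K), \]
and that $\phi$ maps $G_{k+1}\cap H$ onto $G_k$. Therefore $|G_{k+1}|\geq|G_k|\,|G_{k+1}\cap K|$. So there is $k_0$ such that $F:E_{k+1}\to E_k$ is a homeomorphism for all $k\geq k_0$.
\gap

\noindent{\bf Shrinking the null-homotopies.} The map $F^{j+l}$ sends $E_{k_0+j+l}$ homeomorphically onto $E_{k_0}$. Apply $F^j$ to the null-homotopy of $F^l|_{E_{k_0+j+l}}$. The result is a null-homotopy of the inclusion of $E_{k_0}$, inside a set of $d_j$-diameter at most $R$. By \eqref{eq:levels} these sets are uniformly bounded, and their accumulation points as $j\to\infty$ lie in $E_{k_0}$. So they eventually lie in any given neighborhood of $E_{k_0}$, and $E_{k_0}$ is cell-like.

Lemma \ref{lemma:quotient} now shows in turn that $E_{k_0-1},\ldots,E_0$ and $p(E_0)\cong E_0/G_0$ are cell-like.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1). By Proposition \ref{prop:celllike}, $\pi$ is a collapse and a cell-like map. In particular, preimages of connected open sets are connected. For the cover of Lemma \ref{lemma:cover}, \eqref{eq:size} and Proposition \ref{prop:model}(2) then show that $g$ is expanding. This is (2). The converse and the uniqueness of the fibers are Proposition \ref{prop:necessity}. The stated properties of $\JJJ$ and $g$ follow from Proposition \ref{prop:model} and (CE1).

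If $f$ deforms to an expanding map, uniqueness gives $\JJJ\cong M$. Conversely, let $\JJJ$ be a manifold. By (CE2), $\pi$ is a limit of homeomorphisms $u_k:M\to\JJJ$. The homeomorphism group of $\JJJ$ is locally contractible \cite{EK}. After passing to a subsequence we can therefore join $u_k$ to $u_{k+1}$ by an isotopy of size at most $2^{-k}$. Concatenating these and composing with $u_0^{-1}$ deforms $f$ to $u_0^{-1}gu_0$.

The Thurston map $f\times A$ has group $G\times\Z^2$, cover $X\times\R^2$, and inverse branch $(x,y)\mapsto(Fx,y/2)$. So it is algebraically expanding exactly when $f$ is, and (3) implies (1) by Proposition \ref{prop:necessity}. If (2) holds, then $\pi\times\id$ is a collapse semiconjugating $f\times A$ to the expanding map $g\times A$ of $\JJJ\times T^2$. This space is a manifold by (CE3), so the previous paragraph gives (3).
\end{proof}

We next compare deformation with combinatorial equivalence.

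\begin{prop}\label{prop:equiv}
Let $f$ be algebraically expanding.
\begin{enumerate}
\item If $f$ is combinatorially equivalent to an expanding map, then $\JJJ$ is a manifold.
\item If $\JJJ$ is a manifold and the fibers of $\pi$ through $P$ are points, then $f$ is combinatorially equivalent to $g$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $h_t$, $0\leq t\leq1$, be an equivalence with an expanding map $g':M'\to M'$. Suppose $h_k$ is a homeomorphism with $(g')^kh_k=h_0f^k$. On $M-f^{-k}(P)$, lift $h_tf^k$ under $(g')^k$, starting at $h_k$. The end map is an isomorphism of coverings. It extends to a homeomorphism $h_{k+1}$ of the completions, with $(g')^{k+1}h_{k+1}=h_0f^{k+1}$.

Put $s_k=h_k^{-1}$. The tracks of $h_0^{-1}h_t$ have lifts to $X$ of bounded diameter, so $d_k(s_ky,s_{k+1}y)$ is bounded uniformly in $k$ and $y$. Choose $m$ with $C\lambda^m\leq\frac12$. Applying \eqref{eq:levels} in blocks of $m$ steps gives a constant $c$ with
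\[ d_k(s_ky,s_jy)\leq c\qquad(j\geq k). \]
By Proposition \ref{prop:model}(2), the maps $\pi s_k$ converge uniformly to a surjection $s:M'\to\JJJ$. Suppose $s(y)=s(y')$. Limit points of $s_jy$ and $s_jy'$ lie in one fiber, so $d_k(s_ky,s_ky')\leq2c+C$ for all $k$. Thus $y$ and $y'$ are joined by a lift under $(g')^k$ of the $h_0$-image of a path of length at most $2c+C$. Expansion forces $y=y'$. So $s$ is a homeomorphism.

(2) Apply (CE2) to $\pi:M-P\to\JJJ-\pi(P)$. A close enough homeomorphism $h_0$ is homotopic to $\pi$ by a homotopy whose tracks become small near $P$. Extend both by $\pi$ on $P$.

A fiber disjoint from $P$ is cell-like, so it has a neighborhood evenly covered by $f$. Hence $g$ is a covering over $\JJJ-\pi(P)$, and $\pi$ is bijective on the fibers of the two coverings. Compose the homotopy with $f$ and lift it under $g$, ending at $\pi$. It starts at an isomorphism of coverings $h_1$ with $gh_1=h_0f$. Since $g$ is finite-to-one, the lifted tracks become small near $f^{-1}(P)$. The fibers of $\pi$ through $f^{-1}(P)$ are finite and connected, so they are points. Extending by $\pi$ on $f^{-1}(P)$ makes $h_1$ a homeomorphism. The two homotopies together give the equivalence.
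\end{proof}

\section{Thurston maps with prescribed inverse branches}

From now on $n\geq3$, $r=n-2$, and $N=T^r\times D^2$, with coordinates $(\theta_1,\ldots,\theta_r,z)$. A simplicial map is {\em nondegenerate} if it is injective on each simplex. The first lemma and its proof are a version of \cite[Theorem 2.4]{GRW}.

\begin{lemma}\label{lemma:coloring}
Let $W$ and $Z$ be compact combinatorial manifolds, possibly with boundary, with $\dim W\leq\dim Z$. A nondegenerate simplicial map $\partial W\to Z$ which extends continuously to $W$ extends to a nondegenerate simplicial map on a subdivision of $W$ that leaves $\partial W$ unchanged.
\end{lemma}

\begin{proof}
Induct on $k=\dim W$. Relative simplicial approximation gives a simplicial extension $c$. Call a simplex {\em bad} if each of its vertices has the same image as another one. Let $\sigma$ be bad of maximal dimension $i\geq1$. It does not lie in $\partial W$, so its link is a $(k-i-1)$-sphere. By maximality, $c$ maps this link nondegenerately to the link of $c(\sigma)$, which is a sphere or ball of dimension at least $k-i$. By induction that map extends nondegenerately over a subdivision $D$ of the cone on the link of $\sigma$. Subdivide the star of $\sigma$ as $\partial\sigma*D$, and redefine $c$ there by the join. This removes $\sigma$ and creates no bad simplex. After finitely many steps no edge is collapsed.
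\end{proof}

\begin{lemma}\label{lemma:fold}
There are an orientation-preserving PL branched covering $q$ of $N$ onto a ball $B_0$ and a PL embedding $\iota:N\to\inter B_0$, missing the critical values, which has $\deg q$ lifts $t_0,t_1,\ldots:N\to\inter N$ with the following properties.
\begin{enumerate}
\item We have $t_0(\theta,z)=(\theta,z/2)$.
\item The images $t_j(N)$ lie in pairwise disjoint sets $T^i\times\beta$, where $i$ depends on $j$ and $\beta$ is a PL ball in the interior of $T^{r-i}\times D^2$. The map $t_j$ preserves each of the first $i$ coordinates up to sign.
\end{enumerate}
\end{lemma}

\begin{proof}
Induct on $r$, starting at $r=0$ with $q=\id$ and $\iota(z)=z/2$. Let $q':N'\to B'$, $\iota'$ and $t_j'$ be given for $r-1$. Choose a small half-ball $B_-$ at the boundary of $B'$ which misses the critical values and the images of the sets in (2). Let $\rho$ be a PL reflection of $B'$ exchanging $B_-$ with the closure of its complement. The quotient of $S^1\times B'$ by $(\theta,x)\mapsto(-\theta,\rho x)$ is a ball $B_0$. Let $q$ and $\iota$ be $\id\times q'$ and $\id\times\iota'$, followed by the quotient map.

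The lifts of $\iota$ are the maps $\id\times t_j'$ and the maps $(-\id)\times t$, where $t$ is a lift of $\rho\iota'$. The image of $\rho\iota'$ lies in a ball inside $B_-$, and the lifts of that ball supply the new sets $S^1\times\beta$.
\end{proof}

Identify $N$ with $\iota(N)$, and fix a PL ball $B$ with $N\subset\inter B\subset B\subset\inter B_0$.

\begin{prop}\label{prop:construction}
Let $a_1,\ldots,a_s:N\to\inter N$ be orientation-preserving, null-homotopic PL embeddings with disjoint images. There are an embedding $B_0\subset S^n$ and an algebraically expanding Thurston map $f$ of $S^n$, with $P\cap N=\emptyset$, having the following properties.
\begin{enumerate}
\item A forward invariant set $\Sigma$ disjoint from $B$ contains $f(P\cup\partial N\cup\partial B)$.
\item The maps $a_it_j$ are inverse branches of $f$ on $N$. Every other component of $f^{-1}(N)$ lies in a ball disjoint from $P$ which is a component of $f^{-1}(B)$ and maps homeomorphically onto $B$.
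\item If a fiber $E$ of $\pi$ is not a point, then $f^k(E)\subset\inter N$ for infinitely many $k$.
\end{enumerate}
\end{prop}

The construction combines Alexander's method of producing branched coverings \cite{Al} with a Latt\`es map opened along a face, in the manner of \cite{PT}.

\begin{proof}
{\bf The sphere.} Let $\Delta=\{1\geq x_1\geq\cdots\geq x_n\geq0\}$, and let $\Phi$ be its facet $x_1=1$. Glue two copies $\Delta^\pm$ of $\Delta$ along all other facets. Do the same with two more copies $\Theta^\pm$, and glue $\Theta^\pm$ to $\Delta^\pm$ along $\Phi$. The result is a piecewise Euclidean $S^n$. Place $B_0$ in the interior of $\Theta^+$, and put
\[ Z=(\Delta^+\cup\Theta^+)-\inter B_0,\qquad Q=\Delta^-\cup\Theta^-,\qquad\Sigma=\partial\Delta^+. \]
So $Z$ is a shell between the balls $B_0$ and $Q$.

Let $U=\bigcup a_i(N)$, and let $V\subset V'\subset\inter N$ be obtained from $U$ by adding two successive collars. Subdivide the interior of $\Theta^+$ so that $B_0$ carries the barycentric subdivision of a triangulation in which $B$, $N$, $V$ and the critical values of $q$ are subcomplexes. Call the resulting decomposition of the sphere $\TTT$. Let $P$ be the union of the $(n-2)$-skeleton of $Z$ and the critical values of $q$.
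\gap

\noindent{\bf Inside $V$.} On $a_i(N)$ put $f=qa_i^{-1}$. In each component of $\inter V-U$ choose $\deg q$ disjoint PL balls, and let $f$ map each onto $Q$ by an orientation-preserving PL homeomorphism. Let $W$ be the closure of the rest of $V$.

On $\partial W-\partial V$ the map $c=f$ takes values in $\partial Z$, and is nondegenerate simplicial for the pullback of $\TTT$. On $\partial V$ let $c$ be the simplicial map to $\Delta^+$ sending barycenters of $i$-simplices to the $i$th vertex. In $H_{n-1}(Z)$ we have $[\partial B_0]+[\partial Q]=0$. So $c$ has total degree zero on the boundary of each component of $W$, and it extends continuously by Hopf's theorem. Extend the triangulation of $\partial W$ over $W$. Lemma \ref{lemma:coloring} gives a nondegenerate $c:W\to Z$.
\gap

\noindent{\bf Outside $V$.} The simplex $\Delta$ is a fundamental domain for the reflection group generated by signed permutations and translations in $(2\Z)^n$. For an even integer $m$, let $\Lambda:\Delta\to\Delta$ be multiplication by $m$ followed by the folding $\R^n\to\Delta$. It applies $x\mapsto\operatorname{dist}(mx,2\Z)$ to each coordinate and then sorts the coordinates. It is nondegenerate simplicial on a subdivision $\Delta_m$ of mesh $O(1/m)$. Subdivide both $\Delta^\pm$ in this way, and put $c=\Lambda:\Delta^\pm\to\Delta^+$.

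Extend to a linear subdivision of $S^n-\inter V$ leaving $\partial V$ unchanged. Then subdivide barycentrically many times relative to $L=\Delta^+\cup\Delta^-\cup\partial V$. Every simplex becomes small or lies in a thin neighborhood of one simplex of $L$. Given $\epsilon>0$, for large $m$ we can thus arrange that every simplex has diameter less than $\epsilon$ or lies in $V'$. Apply Lemma \ref{lemma:coloring} to the simplices outside $L$, in order of dimension. This extends $c$ to a nondegenerate map to $\Delta^+$ on a further linear subdivision.
\gap

\noindent{\bf The branched covering.} For each $n$-simplex $\tau$ of $Z$, fix a PL homeomorphism $\psi_\tau:\tau\to S^n-\inter\tau$ which is the identity on $\partial\tau$. If $c:\sigma\to\tau$ preserves orientation, put $f=c$ on $\sigma$. Otherwise put $f=\psi_\tau c$, and call $\sigma$ {\em reversed}.

Now $f$ is PL, and is an orientation-preserving embedding on each $n$-simplex of some triangulation. So it is a branched covering, and its critical values lie in $P$. Outside $V$, it sends the $i$-skeleton of $\TTT$ into the $i$-skeleton of $\Delta^+$ for each $i<n$. This gives $f(P)\subset P$ and (1). Outside $U$, the preimage of $B$ consists of one ball in the interior of each reversed simplex. This gives (2).

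Every critical orbit lands in $\Sigma$ after two steps, and $f=\Lambda$ there. At $x\in\Sigma-\Phi$, the local degree of $f$ is the number of $n$-simplices of $\Delta_m$ containing $x$. The smallest face of $\Delta$ containing $\Lambda(x)$ has dimension at most that of the smallest face containing $x$. If the two are equal, every mirror through $mx$ contains the linear span of the latter face. These mirrors then pass through the origin and do not cut the interior of $m\Delta$, so the local degree is one. Along an orbit the dimension drops at most $n$ times. The orbit also visits $\Phi$ at most $n$ times, because a coordinate equal to $1$ is afterwards always $0$. So the iterates have bounded local degree, and $f$ is a Thurston map.
\gap

\noindent{\bf Algebraic expansion.} Since the $a_i$ are null-homotopic, there is a homotopy of $N$, fixing $\partial N$, from the identity to a map $u$ sending each component of $V'$ to a point of $\inter N$. Extend it by the identity to $S^n$. It lifts to an equivariant homotopy from $\id_X$ to a map $\tilde u$. We choose $u$ before $\epsilon$.

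Divide $X$ into lifts of the simplices of the barycentric subdivision of $\TTT$. For such a simplex $\sigma$, the set $pF(\sigma)$ lies in one component of $V$ or in one simplex outside $V$, since the boundaries of these pieces map to $\Sigma$. Given $\eta>0$, for small $\epsilon$ we therefore have
\begin{equation}\label{eq:eta}
\diam upF(\sigma)<\eta\quad\mbox{for all }\sigma.
\end{equation}
Let $4\eta$ be less than a Lebesgue number of the cover of $S^n$ by open stars. Let $\delta(x,y)$ be the least number of simplices in a chain joining $x$ to $y$ in $X$. By \eqref{eq:eta}, $\tilde uF$ sends any chain of four simplices into a star. Hence
\begin{equation}\label{eq:chain}
\delta(\tilde uFx,\tilde uFy)\leq2\lceil\delta(x,y)/4\rceil.
\end{equation}
It also sends each set $\{y:\delta(x,y)\leq2\}$ into a star.

The maps $(\tilde uF)^k$ and $F^k$ are equivariantly homotopic, so they are a bounded distance apart. Thus \eqref{eq:chain} and Lemma \ref{lemma:contraction} show that $\phi$ is contracting. Moreover, a high power of $\tilde uF$ sends each translate of a given compact set into a star, and stars are contractible. So $f$ is algebraically expanding.
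\gap

\noindent{\bf The fibers.} The constants $c_0,c_1,c_2$ below depend only on $\TTT$ and the homotopy to $u$. There is $c_0$ with $\delta(x,\tilde ux)\leq c_0$ for all $x$. Let $D<\infty$ be the largest $\delta$-diameter of a class. Every class is the image of a class under $F$, so \eqref{eq:chain} gives $D\leq2c_0+D/2+2$. Hence all classes have diameter at most some $c_1$. Points at distance at most $2c_1$ have $\delta\leq c_2$.

Choose $\eta$ so that $c_2\eta$ is less than the distance from $u(V')$ to $S^n-\inter N$. Choose $\epsilon$ so that, in addition, $f$ at least doubles lengths outside $V'$. This is possible because the inverse branches there are affine maps onto simplices of diameter less than $\epsilon$, possibly preceded by the fixed map $\psi_{\Delta^+}^{-1}$.

Let $E$ be a fiber such that no $f^k(E)$ lies in $\inter N$. Choose classes $E_k$ with $p(E_0)=E$ and $F(E_{k+1})=E_k$. Then $pF(E_{k+1})=f^k(E)$ contains a point outside $\inter N$, and $u$ fixes that point. By \eqref{eq:eta} and the choice of $\eta$, any geodesic between points of $E_{k+1}$ is sent by $pF$ into the complement of $V'$. Therefore $\diam E_k\leq\frac12\diam E_{k+1}$ for all $k$, and $E$ is a point.

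If only finitely many iterates of a fiber lie in $\inter N$, then some iterate is a point. The fiber is then finite and connected, so it is a point. This proves (3).
\end{proof}

Call the components of $f^{-k}(N)$ the {\em tori of level $k$}. Call the balls in (2), and the components of their iterated preimages, {\em bubbles}. By (2) and induction, each torus maps homeomorphically onto $N$, and each bubble onto $B$, under an iterate of $f$.

By (1), distinct tori and bubbles have disjoint boundaries, and all of them miss $\Sigma$. The boundaries are connected, so any two of these sets are nested or disjoint. No bubble meets $\partial N$. By (1) and (3), the fibers through $P$ and through these boundaries are points. Since fibers are connected, every torus and every bubble is a union of fibers.

\section{A model which is not a manifold}

\begin{proof}[Proof of Theorem \ref{thm:whitehead}]
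Let $w$ embed $S^1\times D^2$ in its own interior as a neighborhood of the Whitehead curve. Let $w_i:N\to N$ act by $w$ on $(\theta_i,z)$ and fix the other coordinates. On $\pi_1(N)=\Z^r$ it kills the $i$th generator and fixes the others. So $a=w_1\cdots w_r$ is null-homotopic. Apply Proposition \ref{prop:construction} to $a$, and put
\[ e=at_0,\qquad E=\bigcap_{k\geq0}e^k(N). \]
The $d_k$-diameters of the tori $e^k(N)$ are bounded, so $\pi(E)$ is one point $\xi$. These tori are unions of fibers, so $E=\pi^{-1}(\xi)$.

The space $N-E$ is an infinite chain of pieces glued along their boundary components. Each piece is a collar, or the product of $T^{r-1}$ with the exterior of the Whitehead link. Both boundary tori of that exterior are $\pi_1$-injective. By van Kampen's theorem, every $\partial e^k(N)\cong T^{r+1}$ is $\pi_1$-injective in $N-E$.

Suppose $\xi$ had a Euclidean neighborhood $O\subset\pi(\inter N)$. As $n\geq3$, the set $O-\{\xi\}$ is simply connected. By (CE1), so is $\pi^{-1}(O)-E$. But this subset of $N-E$ contains $\partial e^k(N)$ for large $k$, a contradiction. So $\JJJ$ is not a manifold.

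The assertions about $f$ follow from Theorem \ref{thm:main} and Proposition \ref{prop:equiv}(1). The assertion about $f\times A$ follows from (CE3) and Proposition \ref{prop:equiv}(2).
\end{proof}

\section{An expanding map without subdivision rules}

Let $b_0,b_1$ be the untwisted embeddings of $S^1\times D^2$ in its own interior which form the Bing double. Their cores and a meridian of the outer torus form the Borromean rings. Let $b_{i,0},b_{i,1}:N\to N$ act by these on $(\theta_i,z)$. Treating the circle factors in turn, as in \cite{Bl}, we obtain $s=2^r$ null-homotopic embeddings $b_{1,\nu_1}\cdots b_{r,\nu_r}$ with disjoint images. Call them $a_1,\ldots,a_s$, and let $f$ be given by Proposition \ref{prop:construction}. A torus is {\em principal} if it is the image of $N$ under a composition of maps $a_it_j$.

\subsection{The model is a sphere}

The next lemma is Bing's shrinking argument \cite{Bi}, applied to each circle factor.

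\begin{lemma}\label{lemma:bing}
For each $\epsilon>0$ there are $k$ and a homeomorphism of $N$, fixing $\partial N$, which gives every principal torus of level $k$ diameter less than $\epsilon$.
\end{lemma}

\begin{proof}
Mark finitely many points on $S^1$, so densely that a connected set containing at most one of them is very small. The {\em $i$-complexity} of an embedding $e:N\to N$ is the least number of points at which the $i$th circle must be cut so that, over each closed piece, $\theta_i\circ e$ takes at most one marked value. It is finite for the identity. For a minimal set of cuts, no marked value is taken over a neighborhood of any cut.

The principal tori arise by repeatedly replacing an embedding $e$ by one of the families $\{eb_{i,0},eb_{i,1}\}$ or $\{et_j\}$. At each step we may insert after $e$ a homeomorphism $h$ of $N$ fixing $\partial N$. This amounts to moving the new tori inside $e(N)$.

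For the family $\{et_j\}$, let $h$ shrink the balls $\beta$ of Lemma \ref{lemma:fold}. Each $\theta_i\circ ht_j$ is then $\pm\theta_i$ or nearly constant, so no complexity increases.

For the family $\{eb_{i,0},eb_{i,1}\}$, let $h$ act only on $(\theta_i,z)$, so that the other complexities do not increase. Complexity zero persists, and complexity one cannot occur. If there are $l\geq2$ cuts, choose two which divide the rest as evenly as possible. Place the two clasps of the Bing double near these two cuts, and make the new tori thin. Each new torus runs once out and once back along one of the two arcs between them. So its $i$-complexity is at most $2\lceil(l-2)/2\rceil<l$.

After finitely many steps all complexities vanish, and each torus has small projection to $T^r$. A radial squeeze of $D^2$ completes the proof.
\end{proof}

\begin{lemma}\label{lemma:sphere}
The space $\JJJ$ is homeomorphic to $S^n$.
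\end{lemma}

\begin{proof}
Call a torus or bubble {\em shrinkable} if, for each $\epsilon$, some homeomorphism of it fixing its boundary gives all fibers in it diameter less than $\epsilon$.

A bubble is shrinkable. Identify it with the unit ball. The fibers on its boundary are points. So for any $l$ there are radii $\frac12<\rho_0<\cdots<\rho_l<1$ such that the fibers meeting $\{|x|\geq\rho_0\}$ are as small as we wish, and no fiber meets two of the spheres $|x|=\rho_i$. Take $l$ large, and apply a radial homeomorphism sending $\rho_i$ to $(i+1)/(l+2)$.

Next, $N$ is shrinkable. Take $k$ and the homeomorphism $h$ from Lemma \ref{lemma:bing}. The fibers $E\subset N$ with $\diam h(E)\geq\epsilon$ have compact union. By Proposition \ref{prop:construction}(3), each lies in a torus of level at least $k$. This torus is not principal, so by Proposition \ref{prop:construction}(2) it lies in the interior of a bubble. Thus finitely many disjoint bubbles in $N$ cover these fibers. Shrink inside them sufficiently, and then apply $h$.

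It follows that every torus is shrinkable. The fibers in $S^n$ of diameter at least $\epsilon$ are covered by finitely many disjoint tori, of levels as high as we wish. These tori have small images under $\pi$, by Proposition \ref{prop:model}(2). Shrinking inside them verifies (CE4).
\end{proof}

By Proposition \ref{prop:equiv}(2), $f$ is combinatorially equivalent to the expanding map $g$ of $\JJJ\cong S^n$.

\subsection{Counting intersections}

Put $e_i=a_it_0$. For a word $\omega$ of length $k$ in $\{1,\ldots,s\}$, let $e_\omega$ be the corresponding composition. Write $\bar N=\pi(N)$ and $\bar N_\omega=\pi e_\omega(N)$. Then $g^k:\bar N_\omega\to\bar N$ is a homeomorphism, and $\diam\bar N_\omega\to0$ uniformly. The set
\[ \mathcal K=\bigcap_k\bigcup_{|\omega|=k}\bar N_\omega \]
is a Cantor set on which $g$ is the full shift on $s$ symbols.

A {\em meridian disk} is a map $\delta:D^2\to\bar N$ whose boundary loop is homotopic in $\bar N-\bigcup_i\bar N_i$ to the image of a meridian $\{\theta\}\times\partial D^2$. Let $\zeta:\bar N\to D^2$ be any continuous map which agrees with the coordinate $z$ on $\pi(\partial N)\cong\partial N$. Define $\zeta_k=\zeta g^k$ on $\bigcup_{|\omega|=k}\bar N_\omega$. The next lemma is a form of the intersection count of Freedman and Skora \cite{FS}.

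\begin{lemma}\label{lemma:count}
Let $\delta$ be a meridian disk and $k\geq1$. If $\zeta_k\delta$ has exactly $l$ zeros, all of index $\pm1$, then $l\geq s^k$.
\end{lemma}

\begin{proof}
In $S^3$ the Bing double of an unknot is an unlink. So the group of its exterior in $S^1\times D^2$ maps to a free group $\langle x,y\rangle$ in such a way that all three longitudes die, the inner meridians go to $x$ and $y$, and the outer meridian goes to $[x,y]$. Take products with $T^{r-1}$ and combine these homomorphisms over $rk$ successive doublings. We obtain a homomorphism from the group of $N-\bigcup_{|\omega|=k}\inter e_\omega(N)$ to the free group on generators $x_\omega$. On $\partial e_\omega(N)$ it is the winding number of $ze_\omega^{-1}$, with values in $\langle x_\omega\rangle$. It sends the outer meridian to the balanced iterated commutator $v_k$ of all $s^k$ generators.

Consider a bouquet of disks, one for each $\omega$, joined at boundary points. Their boundary circles form an aspherical graph. By (CE1), the homomorphism is induced by a map from $\bar N-\bigcup\inter\bar N_\omega$ to this graph. By homotopy extension we may take it equal to $\zeta_k$ on each inner boundary. Extend it by $\zeta_k$ over each $\bar N_\omega$, with values in the corresponding disk. Composing with $\delta$ shows that $v_k$ is a product of $l$ conjugates of generators and their inverses.

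The least number of letters one must delete to make a word trivial is unchanged by free reduction \cite{BGKM}. So for $v_k$ it is at most $l$. Let $v$ and $w$ be words in disjoint alphabets. When the letters left in $vwv^{-1}w^{-1}$ cancel, the cancelling pairs do not cross. So either no letter of $v$ is paired with a letter of $v^{-1}$, or the same is true for $w$. Hence the commutator needs at least twice the smaller of the numbers of deletions needed by $v$ and $w$. By induction, $v_k$ needs at least $2^{rk}=s^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bing}]
(1) Suppose $g^m$ has a cellular Markov partition. Pulling back gives successive refinements $\DDD_j$, whose mesh tends to zero by expansion. Their two-skeleta satisfy $S_j\subset S_{j+1}=g^{-m}(S_j)$. We show that $\mathcal K$ must lie in some $S_j$, and then that it cannot.
\gap

\noindent{\bf The Cantor set lies in a two-skeleton.} By general position, choose $\zeta$ so that its restriction to $S_0\cap\bar N$ has finitely many zeros, say $c$, all interior to two-cells and of index $\pm1$. By cellular approximation, for some $j$ there is a meridian disk in $S_j$. We may take it to consist of finitely many subdisks, say $L$, each mapped homeomorphically onto a two-cell, with the rest mapped into the one-skeleton.

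Let $k\geq mj$ be a positive multiple of $m$. Then $g^k(S_j)\subset S_0$, so $\zeta_k$ has at most $c$ zeros on each $S_j\cap\bar N_\omega$. They are interior to two-cells and have index $\pm1$. Lemma \ref{lemma:count} gives
\[ s^k\leq cL\cdot\#\{\omega:|\omega|=k,\ \bar N_\omega\cap S_j\neq\emptyset\}. \]
Letting $k\to\infty$, we see that $\mathcal K\cap S_j$ has positive measure for the uniform Bernoulli measure on $\mathcal K$. This set is forward invariant under $g^m$, so it has full measure by ergodicity. It is closed, so $\mathcal K\subset S_j$.
\gap

\noindent{\bf The Cantor set lies in no two-skeleton.} Triangulate $\JJJ$ by a fine iterated barycentric subdivision of $\DDD_j$. In the next barycentric subdivision, let $Y$ be the union of the simplices that contain no vertex of this triangulation. Take a meridian disk in the interior of $\bar N$. Since $\JJJ$ is a manifold of dimension at least three, we can push the disk off the vertices, and then radially into $Y$.

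The set $Y$ meets each edge in its midpoint and each triangle in a tripod. A totally disconnected compact set contains no edge and separates no open disk. So we can choose new midpoints and new tripods which miss $\mathcal K$. A homeomorphism of the two-skeleton, preserving each simplex, takes the old ones to the new ones. Extend it to $\JJJ$ by coning. As $\mathcal K$ lies in the two-skeleton, it moves $Y$ off $\mathcal K$.

All these moves are small, so we obtain a meridian disk missing $\mathcal K$. For large $k$ it misses all $\bar N_\omega$ with $|\omega|=k$. This contradicts Lemma \ref{lemma:count}.
\gap

(2) Suppose there were such a metric. On the compact set $\bar N$, the $s$ inverse branches of $g$ onto the $\bar N_i$ have derivatives of norm at most some $\kappa<1$. Choose $\zeta$ smooth near its zeros, with $0$ a regular value. The zero set of $\zeta_k$ is then a $C^1$ submanifold of codimension two and of volume $O(s^k\kappa^{(n-2)k})$.

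Include a smooth meridian disk in a small finite-dimensional family of meridian disks whose evaluation map is a submersion. By the area and coarea formulas, almost all members are transverse to the zero set, and the mean number of intersections is at most a constant times its volume. For large $k$, some member therefore has fewer than $s^k$ intersections, all transverse. This again contradicts Lemma \ref{lemma:count}.
\end{proof}

\end{document}
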